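\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\To}{\mathbb{T}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ave}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\ind}{ind}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem*{twist}{Small Twist Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Littlewood's problem for tame restoring forces]
{On Littlewood's boundedness problem for oscillators with a tame restoring force}
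\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\begin{document}

\begin{abstract}
We solve Littlewood's boundedness problem for $\ddot x+g(x)=p(t)$, with $p$ smooth and periodic, for all restoring forces $g$ that are definable near infinity in an o-minimal structure. This includes every force built from algebraic operations, exponentials, logarithms and arctangents, and finitely many jumps are allowed. All solutions are bounded for every such $p$ if and only if $g(x)\sgn(x)\to+\infty$ and the width of the potential well, as a function of the square root of the energy, has no asymptote. For weaker forces and forcing terms of zero average we give an explicit criterion, which is necessary and sufficient outside one borderline configuration. It settles Ortega's problem for $\ddot x+\arctan x=p(t)$ and its discontinuous analogue $\ddot x+\sgn(x)=p(t)$, for smooth forcing of any size. It also shows where boundedness ends: for potentials that grow like $|x|^\alpha$, the critical exponent is $\alpha=2-\sqrt2$.
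\end{abstract}

\maketitle

\section{Introduction}

In 1966 Littlewood~\cite{Lit66} discovered that the Duffing-type equation
\begin{equation}\label{duffing}
\ddot x+g(x)=p(t),
\end{equation}
with $p$ periodic, can have unbounded solutions even if $g(x)/x\to+\infty$. He then asked for conditions on a force with $g(x)\sgn(x)\to+\infty$ that make every solution bounded~\cite{Lit68}. Morris~\cite{Mor} gave the first positive answer, for $g(x)=2x^3$, and since then the problem has been studied one growth regime at a time. Superlinear forces were treated by Dieckerhoff and Zehnder~\cite{DZ} and by Levi~\cite{Levi}, and sublinear ones by K\"upper and You~\cite{KY} and by Liu~\cite{Liu01}, under quantitative growth and convexity conditions. For asymptotically linear or piecewise linear forces both bounded and unbounded behaviour occur, see~\cite{Ort96,KKY,AO,Liu99} and the recent paper~\cite{LL}. For polynomial equations, Lai~\cite{Lai} has recently determined how regular in time the coefficients must be.

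Ortega proposed to go below Littlewood's growth condition and to study $g(x)=\arctan x$. Li~\cite{Li} proved boundedness for smooth forcing with zero average, and Wang~\cite{Wang} for $C^5$ forcing with small average. For $g(x)=\sgn(x)$, Engui\c{c}a and Ortega~\cite{EO} found infinitely many bounded solutions when the average $\ave p$ satisfies $|\ave p|<1$. Novaes and Silva~\cite{NS} showed that all solutions are bounded if $p$ is integrable and $\ave p=0$. M-Seara, Silva and Villanueva~\cite{MSV}, whose work is our starting point, obtained the same conclusion for small analytic $p$, whether or not the average vanishes.

These results leave open which restoring forces have Littlewood's property, and how weak the force can be. The counterexamples in~\cite{Lit66,Zha} are made by modifying $g$ on infinitely many intervals. It is therefore natural to pose both questions for forces that do not oscillate at infinity, and o-minimality gives a precise and very wide meaning to this restriction. We call such forces \emph{tame}.

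Our first result, Theorem~A, characterizes the tame forces for which all solutions of~\eqref{duffing} are bounded for every periodic $p\in C^4$. No symmetry or rate of growth is assumed, and the two sides of the well may belong to different regimes. It follows from Theorem~B, which also covers forces that are bounded or tend to zero. There a second obstruction appears. In each revolution a fast solution receives an impulse from the forcing, and the product of this impulse and the twist of the free oscillator has a limit $\kappa\in[0,\infty]$. This number plays the role of the parameter of the standard map in Chirikov's heuristic criterion~\cite{Chi}. If the twist is not too weak, $\kappa=0$ implies boundedness. Apart from one borderline configuration, $\kappa>0$ produces solutions that escape to infinity. For instance, every solution of $\ddot x+\arctan x=p(t)$ is bounded if and only if $|\ave p|<\pi/2$, whereas
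\[
\ddot x+\frac{x}{1+x^2}=\e\sin t
\]
has escaping solutions for every $\e\ne0$. The transition takes place for forces that decay like $|x|^{1-\sqrt2}$. To our knowledge this threshold is new. Its closest relative is the transition, at constant gravity, for a ball bouncing on a moving wall~\cite{Pus,Dol}.

To prove boundedness we follow the plan of~\cite{MSV}: we take an impact map, which is exact symplectic in time--energy coordinates, and we localize and rescale it around each large amplitude. Maps of this kind were used earlier by Ortega~\cite{Ort96}. The main difficulty is to estimate the map with the true size of the impulse, uniformly over all growth regimes. We do so with a change of variables that depends on the amplitude. It keeps the position in the fixed frame near the origin, and passes to the frame oscillating with the forcing (the Kramers--Henneberger frame of atomic physics) at a distance comparable to the speed. To prove escape we compute the impulse asymptotically, as a fractional integral of the forcing, and use a nested interval argument like those in~\cite{LY,Lai}. When the twist is too weak we use the resonance argument of Alonso and Ortega~\cite{AO}.

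\begin{remark}
We do not try to minimize the regularity of $p$. For particular forces less is needed~\cite{Mor,NS,Lai}, and several of the works quoted above allow time-dependent potentials or forces that are not tame.
\end{remark}

Section~\ref{sec:main} states the results and deduces them from five propositions. Section~\ref{sec:period} studies the period of the free oscillations, and Sections~\ref{sec:impact} and~\ref{sec:local} study the impact map. Escaping solutions are constructed in Sections~\ref{sec:strong} and~\ref{sec:weak}.

\section{Main results}\label{sec:main}

We say that $g:\R\to\R$ is \emph{tame} if it is locally bounded, continuous outside a finite set, and its restriction to some set $\{|x|\ge R\}$ is definable in an o-minimal expansion of the real field. This holds if, near each of $\pm\infty$, $g$ is given by a finite expression involving algebraic operations, real powers, $\exp$, $\log$, $\arctan$, primitives and inverse functions. We only use the following consequence of the monotonicity theorem~\cite{vdD} and of the o-minimality of the Pfaffian closure~\cite{Spe}.
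\begin{itemize}
\item[\textbf{(T)}] The germs of $g(x)$ and $g(-x)$ at $+\infty$ belong to a field $\CH$ of germs that contains the constants and the real powers. It is closed under derivatives and primitives, and under composition with and inversion of germs tending to $+\infty$. Each nonzero element of $\CH$ is eventually of constant sign and, for each $k$, eventually $C^k$.
\end{itemize}
In particular, every element of $\CH$ is eventually monotone and has a limit in $[-\infty,\infty]$.

Solutions of~\eqref{duffing} are maximal, and are understood in Filippov's sense at the discontinuities of $g$. A solution is \emph{bounded} if it is defined on $\R$ and $\sup(|x|+|\dot x|)<\infty$. It is \emph{escaping} if $|x|+|\dot x|\to\infty$ as $t\to+\infty$.

Let $G$ be a primitive of $g$. If $G(x)\to+\infty$ as $|x|\to\infty$, we say that $G$ is \emph{confining} and define the width of the well by
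\[
W(r)=\text{length of }\{x: G(x)\le r^2/2\}.
\]
We say that $W$ \emph{has an asymptote} if $W(r)=cr+b+o(1)$ as $r\to\infty$, for some $b,c\in\R$.

\begin{theoremA}
For a tame force $g$ the following are equivalent.
\begin{itemize}
\item[(i)] For every periodic $p\in C^4$, of any period, all solutions of~\eqref{duffing} are bounded.
\item[(ii)] $g(x)\sgn(x)\to+\infty$ as $|x|\to\infty$, and $W$ has no asymptote.
\end{itemize}
\end{theoremA}

If $g(x)/x\to+\infty$ at both ends, then $W\to\infty$ and $W/r\to0$. If $g(x)/x\to0$ at one end at least, then $W/r\to\infty$. In neither case is there an asymptote, so both the superlinear and the sublinear versions of Littlewood's problem have an affirmative answer for all tame forces.

To treat weaker forces we absorb the average of $p$ into $g$. If $G$ is not confining, it is bounded above on a half-line and the free equation already has unbounded solutions. For confining $G$ we set
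\begin{equation}\label{kappa}
D(r)=\min\Big\{1,\frac{|g(r)|+|g(-r)|}{r}\Big\},\quad
\kappa=\lim_{r\to\infty}\frac{W(r)D(r)}{r^2},\quad
\alpha_\pm=\lim_{x\to\pm\infty}\frac{xg(x)}{G(x)}.
\end{equation}
These limits exist in $[0,\infty]$ by (T).

\begin{theoremB}
Let $g$ be tame and $G$ confining. Consider periodic forcing terms $p$ with zero average.
\begin{itemize}
\item[(a)] If $\kappa=0$ and $W$ has no asymptote, all solutions of~\eqref{duffing} are bounded for every $p\in C^4$.
\item[(b)] If $0<\kappa<\infty$, all solutions are bounded whenever $\|p\|_{C^4}$ is smaller than a positive constant depending on $g$ and on the period.
\item[(c)] If $W$ has an asymptote, there are escaping solutions for some $p(t)=\Lambda\cos\nu t$.
\item[(d)] If $\kappa>0$ and $\max\{\alpha_+,\alpha_-\}\ne1$, there are escaping solutions for $p(t)=\Lambda(\cos t+\cos2t)$ and every large $\Lambda$.
\item[(e)] If $\kappa=\infty$ and $g$ is odd, there are escaping solutions for every continuous $p\not\equiv0$.
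\end{itemize}
Hence, if $\max\{\alpha_+,\alpha_-\}\ne1$, the hypotheses of \textup{(a)} are necessary and sufficient for its conclusion.
\end{theoremB}

The case left undecided, $\kappa>0$ with $\max\{\alpha_+,\alpha_-\}=1$, can only occur if $\min\{\alpha_+,\alpha_-\}\le2/3$. Remark~\ref{exception} shows that (d) can fail there.

\begin{corollaryC}
Let $p\in C^4$ be periodic.
\begin{itemize}
\item[(1)] If $g$ is tame and bounded and $g(-\infty)<\ave p<g(+\infty)$, all solutions of~\eqref{duffing} are bounded. For $g=\arctan$ and for $g=\sgn$ this condition is also necessary.
\item[(2)] Let $g(x)=x(1+x^2)^{\alpha/2-1}$ with $0\le\alpha<2$, and let $\ave p=0$, $p\not\equiv0$. All solutions are bounded if $\alpha>2-\sqrt2$, and there are escaping solutions if $\alpha<2-\sqrt2$.
\item[(3)] For $\alpha=2-\sqrt2$, and also for the Toda force $g(x)=\ex^x-1$, all solutions are bounded for small $p$ with $\ave p=0$, while some large $p$ with $\ave p=0$ produce escaping solutions.
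\end{itemize}
\end{corollaryC}

We now introduce the objects used in the proofs and state five propositions about them. The theorems are deduced at the end of this section.

\smallskip
\noindent\textbf{Notation.}
The symbols $O$, $o$, $\sim$ and $\asymp$ refer to large values of the argument, and estimates are uniform in the initial time. The \emph{index} of a positive $f\in\CH$ is
\[
\ind f=\lim_{s\to\infty}\frac{sf'(s)}{f(s)}=\lim_{s\to\infty}\frac{\log f(s)}{\log s}.
\]
We call $f$ \emph{moderate} if its index is finite. In that case $f(\lambda s)/f(s)\to\lambda^{\ind f}$ locally uniformly in $\lambda>0$. A positive $f\in\CH$ that is not integrable at infinity satisfies $f\ge s^{-3/2}$ eventually.

Let $G$ be confining, and write $G_\pm(x)=G(\pm x)$ and $g_\pm=G_\pm'$. Then $g_\pm\ge x^{-3/2}$ eventually, so $r^{-5/2}\le D\le1$ and $D$ is moderate. Adding a constant to $G$ replaces $W(r)$ by $W(\sqrt{r^2+\mathrm{const}})$, which affects neither the limits in~\eqref{kappa} nor the existence of an asymptote. We can therefore assume that $\{G\le0\}$ is an interval $[-R_-,R_+]$, called the \emph{core}, and that $g_\pm$ is positive, monotone and $C^9$ on $[R_\pm,\infty)$. The turning points $X_\pm:[0,\infty)\to[R_\pm,\infty)$ are defined by
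\[
G_\pm(X_\pm(s))=s^2/2,\qquad\text{so that}\qquad X_\pm'(s)=\frac{s}{g_\pm(X_\pm(s))},\qquad W=X_++X_-.
\]
The free oscillation of energy $v^2/2$ has period $T=T_++T_-+2T_0$, where
\begin{equation}\label{period}
T_\pm(v)=\int_0^\pi X_\pm'(v\sin\phi)\dd\phi,\qquad
T_0(v)=\int_{-R_-}^{R_+}\frac{\dd x}{\sqrt{v^2-2G(x)}}.
\end{equation}

\begin{proposition}\label{Pperiod}
Let $L(r)=rW'(r)-W(r)$.
\begin{itemize}
\item[(a)] If $X_\pm$ is moderate, then $v^jT_\pm^{(j)}(v)=O(X_\pm(v)/v)$ for $0\le j\le6$.
\item[(b)] If $W$ is moderate and has no asymptote, then $|L|$ is moderate and tends to infinity, $|T'(v)|\asymp|L(v)|/v^2$, and $v^jT^{(j)}(v)=O(|L(v)|/v)$ for $1\le j\le6$.
\item[(c)] If $\alpha_\pm\le1$, then $T_\pm'(v)\ge X_\pm(v)/(2v^2)$ for large $v$.
\end{itemize}
\end{proposition}

\noindent\textbf{The impact map.}
Let $p$ be continuous, with period $\tau$ and zero average, and put $\To=\R/\tau\mathbb Z$. Let $q$ and $q_1$ be the periodic functions with zero average such that $\ddot q=p$ and $\dot q_1=q$. We measure the amplitude of a large solution by
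\[
V=\sqrt{(\dot x-\dot q(t))^2+2G(x)}.
\]
On the section $\Sigma=\{x=R_+,\ \dot x>0\}$ we use the coordinates $(t,v)$, where $v$ is the value of $V$. A fast solution leaving $\Sigma$ makes a \emph{right excursion} in $x\ge R_+$, crosses the core, makes a \emph{left excursion} in $x\le-R_-$, and crosses the core again. The impact map $\CP$ is the resulting first return map to $\Sigma$.

\begin{proposition}\label{Pimpact}
There are $v_*,C>0$ such that a solution with $V\ge v_*$ at some instant is uniquely determined up to its previous and next impacts with $\Sigma$. These occur in finite time, and between them $V$ varies by at most $C$. The maps $\CP$ and $\CP^{-1}$ are continuous on $\To\times[v_*,\infty)$. If $p\in C^4$, then $\CP$ has the intersection property: every non-contractible Jordan curve in its domain meets its image.
\end{proposition}

The central estimate describes $\CP$ near a large amplitude $r$, in the variable $y$ given by
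\begin{equation}\label{scaling}
v=r+\ell y,\qquad \ell=\frac{r^2}{4(r+W(r))}.
\end{equation}

\begin{proposition}\label{Plocal}
Let $W$ be moderate and $\e=\|p\|_{C^4}\le\e_0$. Put $\mu=\e\,(1/r+D(r)/\ell)$. There is $C$, depending only on $g$, $\tau$ and $\e_0$, such that if $r\ge C$ and $C\mu\le1$, then on $\To\times[-1,1]$ the impact map has the form
\[
\CP:\ \left\{\begin{aligned} \bar t&=t+T(r+\ell y)+f_1(t,y),\\ \bar y&=y+f_2(t,y),\end{aligned}\right.
\qquad \|f_1\|_{C^5}+\|f_2\|_{C^5}\le C\mu .
\]
\end{proposition}

We combine it with Moser's theorem~\cite{Mos,Her}, in the following standard form (see~\cite{Ort96} or \cite[Chapter~6]{Kun}).

\begin{twist}
There is $\e_*=\e_*(\tau)>0$ with the following property. Let $\omega_0\in\R$ and $0<\delta<1$, and let
\[
\bar t=t+\omega_0+\delta z+f_1(t,z),\qquad \bar z=z+f_2(t,z)
\]
be an injective $C^5$ map from $\To\times[-1,1]$ to $\To\times\R$ with the intersection property. If $\|f_1\|_{C^5}+\|f_2\|_{C^5}\le\e_*\delta$, then it has an invariant non-contractible Jordan curve.
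\end{twist}

The last two propositions provide the escaping solutions. We write $\kappa=\kappa_++\kappa_-$, where $\kappa_\pm=\lim X_\pm(r)D(r)/r^2$.

\begin{proposition}\label{Pstrong}
If $\kappa>0$ and $\max\{\alpha_+,\alpha_-\}\ne1$, there are escaping solutions for $p=\Lambda(\cos t+\cos 2t)$ and every large $\Lambda$. If $\kappa_+=\kappa_-=\infty$, there are escaping solutions for every continuous periodic $p\not\equiv0$ with zero average.
\end{proposition}

\begin{proposition}\label{Pweak}
If $W$ has an asymptote, there is $\nu>0$ such that there are escaping solutions for $p=\Lambda\cos\nu t$ and every large $\Lambda$.
\end{proposition}

\begin{proof}[Proof of Theorem B]
Parts (c), (d) and (e) follow from Propositions~\ref{Pstrong} and~\ref{Pweak}, since $\kappa_+=\kappa_-$ when $g$ is odd.

In (a) and (b) we have $\kappa<\infty$, so $W$ is moderate. It has no asymptote, because in case (b) it grows at least like $r^2$. Put
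\[
\delta=c_1\frac{|L(r)|}{r+W(r)},\qquad z=Z(y)=\frac{T(r+\ell y)-T(r)}{\delta}.
\]
Note that $L=O(W)$ and $\ell\le r/4$. By Proposition~\ref{Pperiod}(b) we can fix $c_1>0$ so that, for large $r$, we have $\delta<1$, $|Z'|\ge1$ on $[-2,2]$, and $\|Z\|_{C^6[-2,2]}=O(1)$. In the coordinates $(t,z)$ the map of Proposition~\ref{Plocal} has the form required by the Small Twist Theorem, with $\omega_0=T(r)$ and remainders $O(\mu)$ in $C^5$. So both results apply as soon as $\mu/\delta$ is small. Now
\[
\frac\mu\delta=O(\e\,\Xi(r)),\qquad \Xi=\frac{r+W}{r|L|}+\frac{D\,(r+W)^2}{r^2|L|},
\]
and there are three cases.
\begin{itemize}
\item If $W=O(r)$, then $\Xi=O(1/|L|)\to0$.
\item If $W/r\to\infty$ and $\ind W=1$, then $(W/r)'$ is not integrable. Hence $L=r^2(W/r)'\ge r^{1/2}$ and $\Xi=O(r^{-1/2}(W/r)^2)\to0$.
\item If $\ind W>1$, then $L\sim(\ind W-1)W$ and $\Xi\to\kappa/(\ind W-1)$.
\end{itemize}
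Thus, if $\kappa=0$, or if $\kappa<\infty$ and $\e$ is small, $\CP$ has an invariant curve in $|v-r|\le\ell$ for every large $r$.

Let $\mathcal U$ be the open region above such a curve. The sets $\CP^{\pm1}(\mathcal U)$ are connected, disjoint from the curve and unbounded above, so $\CP(\mathcal U)=\mathcal U$. The compact annulus between two disjoint invariant curves is therefore invariant. By Proposition~\ref{Pimpact}, a solution for which $|x|+|\dot x|$ exceeds a certain constant at some instant hits $\Sigma$ in one of these annuli. Its return times are then bounded below, so it is defined on $\R$, and $V$ is bounded along it. All the other solutions are trivially bounded.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (i). If $g(x)\sgn(x)$ did not tend to $+\infty$, we would have, say, $g\le a_0$ near $+\infty$ for a constant $a_0$, and the forcing $p=a_0$ would give unbounded solutions. So $g(x)\sgn(x)\to+\infty$, and $W$ has no asymptote by Theorem~B(c).

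Assume (ii), and let $a_0=\ave p$. We mark with a tilde the objects associated with $\tilde G=G-a_0x$. Since $\tilde G(x)/|x|\to\infty$, we have $\tilde W=o(r^2)$ and $\tilde\kappa=0$. Suppose that $\tilde W$ had an asymptote. Then $\tilde G$ and $G$ would grow at least quadratically, $X_\pm$ would be $O(r)$, and $\tilde X_\pm'$ would have finite limits. Hence
\[
X_\pm(r)=\tilde X_\pm\big(\sqrt{r^2\mp2a_0X_\pm(r)}\big)=\tilde X_\pm(r)+O(1).
\]
A bounded element of $\CH$ converges, so $W$ would have an asymptote too. Therefore Theorem~B(a) applies to $g-a_0$ and $p-a_0$.
\end{proof}

\begin{proof}[Proof of Corollary C]
In (1), the force $g-\ave p$ has $W\asymp r^2$ and $D\asymp1/r$, so Theorem~B(a) applies. If $\ave p\ge\sup g$ or $\ave p\le\inf g$, integrating~\eqref{duffing} once shows that a solution with large initial velocity of the appropriate sign is unbounded. In (2), for $\alpha>0$ we have $W\asymp r^{2/\alpha}$ and $D\asymp r^{\alpha-2}$, so
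\[
WD/r^2\asymp r^{(\alpha^2-4\alpha+2)/\alpha}.
\]
On $(0,2)$ the exponent changes from positive to negative at $2-\sqrt2$. For $\alpha=0$, $W$ grows faster than any power and $\kappa=\infty$. Thus (2) follows from parts (a) and (e) of Theorem~B. Statement (3) follows from parts (b) and (d), as the Toda force has $\kappa=1/2$ and $\alpha_+=\infty$.
\end{proof}

\section{The free oscillations: Proof of Proposition~\ref{Pperiod}}\label{sec:period}

We begin with some elementary facts on Hardy fields.

\begin{lemma}\label{hardy}
Let $f\in\CH$ be moderate.
\begin{itemize}
\item[(i)] If $u\in\CH$ and $u=O(f)$, then $s^ju^{(j)}=O(f)$ for all $j$. If $u\in\CH$ is bounded, then $su'\to0$.
\item[(ii)] If $f$ tends to $0$ or to $\infty$, then $|f'|$ is moderate.
\item[(iii)] If $f$ is represented by a continuous non-negative function on $[0,\infty)$, then $\int_0^\pi f(v\sin\phi)\dd\phi\asymp v^{-1}\int_0^vf$.
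\end{itemize}
\end{lemma}

\begin{proof}
(i) The germ $su'$ has a limit, which must be zero if $u$ is bounded. In general write $u=wf$ with $w$ bounded. Then $su'=(sw'+w\,sf'/f)f=O(f)$, and we iterate.

(ii) By (i), $\ind|f'|<\infty$. If $\ind|f'|=-\infty$, then $f$ has a finite limit, necessarily zero, and integration gives $\ind f=-\infty$, a contradiction.

(iii) The integral equals $2\int_0^vf(s)(v^2-s^2)^{-1/2}\dd s$, and $f(s)\asymp f(v)$ on $[v/2,v]$.
\end{proof}

The symmetry $(x,p)\mapsto(-x,-p)$ exchanges the two sides of the well. When only one side is involved we work on the right, and write $g,G,X,R,\alpha$ without subscripts. A side is \emph{soft} if $g(x)/x\to0$, and \emph{stiff} otherwise.

On a stiff side $\alpha\ge2$ and $X=O(s)$. So $X$ is moderate, $X'$ has a finite limit, and $sX''\to0$. Moreover $D\asymp1$ as soon as one side is stiff.

On a soft side $g$ and $G$ are moderate, and l'H\^opital's rule gives $\alpha=\ind G=1+\ind g\in[0,2]$. We also have $X/s\to\infty$, $X'\to\infty$ and $\ind X=2/\alpha$. The functions
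\[
\omega(x)=g(x)/x,\qquad h=-\omega'
\]
are eventually positive and moderate. Since $g''=-2h-xh'$, Lemma~\ref{hardy} gives
\begin{equation}\label{soft}
x^jg^{(j+1)}=O(\omega),\qquad x^jg^{(j+2)}=O(h),\qquad xh=O(\omega),\qquad \int_x^\infty h=\omega(x).
\end{equation}

\noindent\textbf{Proof of (a).}
If $X$ is moderate, so is $X'$, and $X'(s)\asymp s$ near $s=0$. Hence, uniformly for $s\ge0$, $1/2\le\lambda\le2$ and $j\le6$,
\begin{equation}\label{Xsymbol}
|s^jX^{(j+1)}(s)|\le CX'(s),\qquad X'(\lambda s)\asymp X'(s),\qquad X(\lambda s)\asymp X(s).
\end{equation}
We conclude by Lemma~\ref{hardy}(iii) and the formula
\begin{equation}\label{Tder}
v^jT_\pm^{(j)}(v)=\int_0^\pi\big(s^jX_\pm^{(j+1)}\big)\big|_{s=v\sin\phi}\dd\phi .
\end{equation}

\noindent\textbf{Proof of (b).}
If $L$ had a finite limit $-b$, integrating $(W/r)'=L/r^2$ would give $W=cr+b+o(1)$. So $|L|\to\infty$. As $L=O(W)$, both $|L|$ and $|L'|$ are moderate. We have $sW''=L'$, which is eventually of constant sign, and $s^jW^{(j+1)}=O(|L'|)$ for $j\ge1$. Now add the two formulas~\eqref{Tder}. A bounded range of $s$ contributes $O(1/v)$, and $v^jT_0^{(j)}=O(1/v)$. The claim follows, because $\int_0^\pi|L'(v\sin\phi)|\dd\phi\asymp|L(v)|/v$ by Lemma~\ref{hardy}(iii).

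\smallskip
\noindent\textbf{Proof of (c).}
The side is soft, and
\[
\frac{sX''}{X'}=1-2\,\frac{Gg'}{g^2}\Big|_{x=X(s)}\longrightarrow1-2\,\frac{\alpha-1}{\alpha}\in[1,\infty].
\]
So~\eqref{Tder} gives $vT_+'\ge T_+/2-O(1/v)$. Finally, $T_+(v)\ge2(X(v)-R)/v$. \qed

\section{The impact map: Proof of Proposition~\ref{Pimpact}}\label{sec:impact}

Put $\eta=\dot x-\dot q$. Then
\begin{equation}\label{Vdot}
\dot\eta=-g(x),\qquad V\dot V=g(x)\,\dot q=-\dot q\,\dot\eta .
\end{equation}
Suppose that $V$ takes a large value $v$ during a right excursion. There $\eta$ is monotone and $|\eta|\le V$. As long as $v/2\le V\le2v$, equation~\eqref{Vdot} gives $|V-v|\le8\max|\dot q|$, so this bound holds for the whole excursion. In particular $x$ stays bounded, and $\dot\eta$ stays below a negative constant. Hence the excursion has finite duration, and it begins and ends transversally to $x=R_+$. The same holds on the left.

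In the core $|\eta|\ge V$, and we take $x$ as the independent variable:
\begin{equation}\label{core}
\frac{\mathrm dt}{\mathrm dx}=\frac1{\pm\sqrt{V^2-2G(x)}+\dot q(t)},\qquad
\frac{\mathrm dV}{\mathrm dx}=\frac{g(x)\dot q(t)}{V}\,\frac{\mathrm dt}{\mathrm dx}.
\end{equation}
The right-hand side is $C^1$ in $(t,V)$, with bounds uniform in $x$, which gives uniqueness and continuous dependence. A crossing with $V=r+O(1)$ lasts $O(1/r)$. During it, $\dot q\,V^{-1}\mathrm dt/\mathrm dx$ is constant up to $O(r^{-3})$. Since the integral of $g$ over the core vanishes,
\begin{equation}\label{corekick}
\text{a crossing of the core changes $V$ by }O(r^{-3})=o(D(r)).
\end{equation}

It remains to prove the intersection property. As in~\cite{MSV}, we use time and energy, $E=\dot x^2/2+G(x)$, as coordinates. Each of the four stages of $\CP$ preserves $\oint E\dd t$ on closed curves of the cylinder. For the excursions this is the Poincar\'e--Cartan theorem for the Hamiltonian $E-(x\mp R_\pm)p(t)$, which equals $E$ at $x=\pm R_\pm$. In the core, $(t,E)$ solves a Hamiltonian system with time $x$ and Hamiltonian $\pm\sqrt{2(E-G(x))}-\dot q(t)$, which is periodic in $t$. A smooth non-contractible Jordan curve disjoint from its image would bound with it a region of positive area, contradicting Stokes' theorem. General Jordan curves are handled by approximation. \qed

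\section{The localized impact map: Proof of Proposition~\ref{Plocal}}\label{sec:local}

In this section constants depend only on $g$, $\tau$ and $\e_0$. We denote by $\|\cdot\|$ the $C^5$ norm in $(t,y)\in\To\times[-2,2]$, the other variables being fixed. On this domain $r/2\le v\le3r/2$ and $\partial_y=(\ell/v)\,v\partial_v$. Since $W$ is moderate, so are $X_\pm$. Hence $\alpha_\pm>0$ and $r^{-2}=O(D(r))$. Each stage of $\CP$ will be estimated with the next lemma.

\begin{lemma}\label{flow}
Consider a system $t'=F(y,\phi)+F_1(t,y,\phi)$, $y'=F_2(t,y,\phi)$ for $\phi_0\le\phi\le\phi_1$. Suppose that $\int\|\partial_yF\|\dd\phi\le C_0$ and that $\mu_0=\int(\|F_1\|+\|F_2\|)\dd\phi$ is small enough in terms of $C_0$. Then, on $|y|\le3/2$, the flow from $\phi_0$ to $\phi_1$ differs from $(t,y)\mapsto(t+\int F(y,\phi)\dd\phi,\,y)$ by at most $C\mu_0$ in $C^5$, where $C$ depends only on $C_0$.
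\end{lemma}

\begin{proof}
Put $S(y,\phi)=\int_{\phi_0}^\phi F(y,\cdot)$ and $\vartheta=t-S(y,\phi)$. Then $\vartheta'=F_1-F_2\,\partial_yS$ and $y'=F_2$. Since $\|\partial_yS\|\le C_0$, the $C^5$ norm of this vector field in $(\vartheta,y)$ has integral $O(\mu_0)$. By Gronwall's inequality, applied to the variational equations, its flow is $O(\mu_0)$-close to the identity in $C^5$. We return to $t$ using the same bound for $\partial_yS$.
\end{proof}

\noindent\textbf{Crossing the core.}
System~\eqref{core}, with $V=r+\ell y$, has this form with $F=\pm(V^2-2G)^{-1/2}$. We have $\|\partial_yF\|=O(1/r)$, $\|F_1\|=O(\e r^{-2})$ and $\|F_2\|=O(\e r^{-2}/\ell)$. Thus $\mu_0=O(\mu)$.

\smallskip
\noindent\textbf{Polar coordinates for an excursion.}
Suppose that, in some coordinates $(\xi,\eta)$ with $\xi\ge R$, the equation reads
\begin{equation}\label{AB}
\dot\xi=\eta+A,\qquad\dot\eta=-g(\xi)+B.
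\end{equation}
We substitute $\xi=X(v\sin\phi)$ and $\eta=v\cos\phi$, and take $\phi\in[0,\pi]$ as the independent variable. Writing $X'=X'(v\sin\phi)$, we obtain
\begin{equation}\label{polar}
\frac{\mathrm dt}{\mathrm d\phi}=\frac{X'}{1+\beta},\qquad
\frac{\mathrm dv}{\mathrm d\phi}=\frac{A\sin\phi+X'B\cos\phi}{1+\beta},\qquad
\beta=\frac{A\cos\phi-X'B\sin\phi}{v}.
\end{equation}
We apply Lemma~\ref{flow} with $F=X'$, whose integral is $T_+(v)$. Put
\[
\xi_0=X(r\sin\phi),\qquad X_0'=X'(r\sin\phi).
\]
By~\eqref{Xsymbol}, $\|X'\|\le CX_0'$ and $\|\partial_yX'\|\le C(\ell/r)X_0'$. Proposition~\ref{Pperiod}(a) and~\eqref{scaling} give $T_+(r)=O(r/\ell)$, so $\int\|\partial_yF\|\dd\phi$ is bounded. If $\|\beta\|\le1/2$, then
\begin{equation}\label{mu0}
\mu_0\le C\int_0^\pi X_0'\|\beta\|\dd\phi+\frac C\ell\int_0^\pi\big(\|A\|\sin\phi+X_0'\|B\|\big)\dd\phi .
\end{equation}
We shall choose $(\xi,\eta)$ equal to $(x,\dot x-\dot q)$ near $x=R$, so that $v=V$ at both ends of the excursion, and prove that
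\begin{equation}\label{goal}
\mu_0\le C\e\Big(\frac1r+\frac{\min\{1,g(r)/r\}}{\ell}\Big)\le C\mu .
\end{equation}

\noindent\textbf{A stiff side.}
Take $\xi=x$ and $\eta=\dot x-\dot q$. Then $A=\dot q$, $B=0$ and $\|\beta\|=O(\e/r)$. Since $X'$ is bounded, \eqref{mu0} gives~\eqref{goal}.

\smallskip
\noindent\textbf{A soft side.}
Fix a smooth function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\chi_r(\xi)=\chi(\xi/r)$. For large $r$ we define $(\xi,\eta)$ by
\[
x=\xi+\chi_r(\xi)\,q(t),\qquad \dot x=\eta+\dot q(t)-\chi_r(\xi)g'(\xi)\,q_1(t).
\]
Differentiating both relations we obtain~\eqref{AB}, with
\begin{align*}
A&=\frac{(1-\chi_r)\dot q-\chi_r'\,q\,\eta-\chi_rg'q_1}{1+\chi_r'\,q},\\
B&=(\chi_rg')'(\eta+A)\,q_1-\big[g(\xi+\chi_rq)-g(\xi)-g'(\xi)\chi_rq\big].
\end{align*}
Let $\partial$ be any product of at most five of the operators $\partial_t$, $\xi\partial_\xi$ and $\eta\partial_\eta$. By~\eqref{soft} and Taylor's formula with integral remainder, for $|\eta|\le2r$,
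\[
|\partial A|\le C\e\big(\one_{\xi\le2r}+\omega(r)\big),\qquad
|\partial B|\le C\e\big(\omega(r)\one_{r\le\xi\le2r}+r\,h(\xi)\one_{\xi\ge r}\big).
\]
At fixed $\phi$ we have $v\partial_v=\eta\partial_\eta+(sX'/X)\,\xi\partial_\xi$, where $s=v\sin\phi$. The function $sX'/X$ is bounded, and so are its images under the first five powers of $s\partial_s$. Also $\xi\asymp\xi_0$, by~\eqref{Xsymbol}. Hence, for a suitable constant $C_1$,
\[
\|A\|\le C\e\big(\one_\Phi+\omega(r)\big),\qquad\|B\|\le C\e\,b(\xi_0),
\]
where
\[
\Phi=\{\phi:\xi_0\le C_1r\},\qquad b(\xi)=\Big(r\,h(\xi)+\omega(r)\frac{r^2}{\xi^2}\Big)\one_{\xi\ge r/C_1}.
\]
By~\eqref{soft}, both $\sup\xi b(\xi)$ and $\int b\dd\xi$ are $O(r\omega(r))$. Since $X_0'\sin\phi=O(\xi_0/r)$, the first of these bounds gives
\[
\|\beta\|\le C\e\big(\one_\Phi+\omega(r)\big)/r .
\]

On $\Phi$ we have $\sin^2\phi\le2G(C_1r)/r^2=O(\omega(r))=o(1)$, because $\alpha>0$. Using also $\mathrm d\xi_0=rX_0'\cos\phi\dd\phi$, we get
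\[
\int_\Phi\sin\phi\dd\phi=O(\omega(r)),\qquad\int_\Phi X_0'\dd\phi=O(1).
\]
The same substitution shows that the integral of $X_0'\,b(\xi_0)$ over $\{\sin\phi\le3/4\}$ is $O(\omega(r))$. On $\{\sin\phi\ge1/2\}$ any two values of this integrand are comparable, so the same bound holds for the integral over $[0,\pi]$. Inserting these estimates in~\eqref{mu0},
\[
\mu_0\le C\e\Big(\frac{1+\omega(r)T_+(r)}{r}+\frac{\omega(r)}\ell\Big).
\]
This is~\eqref{goal}, since $T_+(r)=O(r/\ell)$.

\smallskip
\noindent\textbf{Composition.}
Each of the four stages is $O(\mu)$-close in $C^5$ to a shear $(t,y)\mapsto(t+T_\sigma(r+\ell y),y)$, with $\sigma\in\{+,0,-\}$. The derivatives of orders one to six of these shears are bounded. Therefore, for small $\mu$, the composition of the stages is defined on $|y|\le1$ and is $O(\mu)$-close in $C^5$ to the composition of the shears. \qed

\begin{remark}\label{exception}
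The restriction on $\alpha_\pm$ in Theorem~B(d) cannot be removed. Let $g=1$ for $x>0$ and $g=-(1-x)^{-2/5}$ for $x<0$, and take $R_\pm=0$. Then $W\asymp r^{10/3}$, $D\asymp1/r$ and $\kappa=\infty$. A right excursion starting at $(t,v)$ has a duration $\vartheta$ determined by $v\vartheta-\vartheta^2/2+q(t+\vartheta)-q(t)=0$, and it ends with $V=\vartheta-v$. Choose $r$ with $2r\in\tau\mathbb Z$ and write $\vartheta=2r+\ell\sigma$. Then the final value of $y$ is $\sigma-y$, and
\[
\sigma=2y+\frac{2\sigma}{2r+\ell\sigma}\int_0^1\dot q(t+s\ell\sigma)\dd s .
\]
Since $\ell\le1$, this stage is $O(1/r)$-close in $C^5$ to its shear. (A cancellation of the same kind underlies~\cite{NS}.) For these values of $r$, estimate~\eqref{goal} for the left side gives Proposition~\ref{Plocal} with $r^{-7/5}$ in place of $D(r)$. As $10/3-7/5<2$, the proof of Theorem~B(a) shows that all solutions are bounded for every $p\in C^4$ with zero average.
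\end{remark}

\section{Escape under strong twist: Proof of Proposition~\ref{Pstrong}}\label{sec:strong}

In this section $p$ is continuous and constants may depend on it. Consider an excursion on a soft right side. It starts at time $t_0$ with $V=v_0$, and ends at time $t_1$ with $V=v_1$. The function $u=x-q$ satisfies $\ddot u=-g(u+q)<0$. Let $U$ be its maximum, attained at time $t_*$, and define the \emph{height} $a$ of the excursion by $X(a)=U$. Since $X(V(t_*))=U+O(1)$ and $X'\to\infty$, we have $V=a+O(1)$ during the whole excursion. Also
\begin{equation}\label{gU}
g(U)=O(G(U)/U)=O(a^2/X(a))=o(a).
\end{equation}

\begin{lemma}\label{flight}
We have $t_1-t_0=T_+(\tilde a)+O(1/a)$ for some $\tilde a=a+O(a/X(a))$.
\end{lemma}

\begin{proof}
Let $Q=\max|q|$ and define $a^\pm$ by $X(a^\pm)=U\pm Q$. The time spent in $u\le R+Q$ is $O(1/a)$. For $u\ge R+Q$, on each monotone branch of $u$, the monotonicity of $g$ shows that $\dot u^2/2$ lies between the two numbers $G(U\pm Q)-G(u\pm Q)$, always in the same order. Integrating $\mathrm du/|\dot u|$, we find that $t_1-t_0$ lies between $T_+(a^-)$ and $T_+(a^+)$, up to $O(1/a)$. Finally, $a^\pm-a=O(g(U)/a)=O(a/X(a))$ by~\eqref{gU}.
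\end{proof}

\noindent\textbf{Asymptotic behaviour of the impulse.}
We say that a real periodic function with zero average \emph{has symbol} $\gamma(\lambda)$ if its Fourier coefficient at each frequency $\lambda>0$ is $\gamma(\lambda)$ times that of $\dot q$. Put
\[
\gamma_\alpha(\lambda)=\Gamma(\alpha)\lambda^{-\alpha}\ex^{\ii\pi\alpha/2}-1/\alpha .
\]
The singularity at $\alpha=0$ is removable, with $\operatorname{Im}\gamma_0=\pi/2$. Thus $\operatorname{Im}\gamma_\alpha>0$ for $0\le\alpha<2$.

\begin{lemma}\label{kick}
There are continuous functions $J$ and $J^*$, with symbols $\gamma_\alpha$ and $\overline{\gamma_\alpha}$, such that for $v_0=r+O(1)$
\[
a=v_0+k_r(t_0)+o(\omega(r)),\qquad v_1=a+k_r^*(t_1)+o(\omega(r)),
\]
where $k_r=r^{-2}G(r)\,\dot q+\omega(r)J$ and $k_r^*=r^{-2}G(r)\,\dot q+\omega(r)J^*$.
\end{lemma}

\begin{proof}
The second formula follows from the first by reversing time. Fix $M\ge2$, and let $t_M<t_*$ be the first time at which $x=Mr$. Put $\rho=1/r+G(r)/r^2$, which tends to zero. We have
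\begin{equation}\label{rho}
\rho\,G(r)/r=o(g(r)).
\end{equation}
Indeed, $G(r)/r\asymp g(r)$ if $\alpha>0$. If $\alpha=0$, the left side has index $-2$ and $g$ has index $-1$.

On $[t_0,t_M]$ we have $\dot x=r(1+O(\rho))$, and hence $t=t_0+x/r+O(\rho)$. By~\eqref{Vdot} and~\eqref{rho},
\begin{align*}
\frac{V(t_M)^2-v_0^2}2&=\int_{R/r}^Mg(rs)\,\dot q(t_0+s)\dd s+o(g(r))\\
&=\frac{G(r)}r\,\dot q(t_0)+g(r)\int_0^Ms^{\alpha-1}\big(\dot q(t_0+s)-\one_{s<1}\dot q(t_0)\big)\dd s+o(g(r)).
\end{align*}
The last step is dominated convergence. Since $x^{3/2}g(x)$ eventually increases to infinity, $g(rs)/g(r)\le s^{-3/2}$ for $R/r\le s\le1$, while the bracket is $O(s)$.

On $[t_M,t_*]$, $u$ increases from $Mr+O(1)$ to $U$, and $\dot u$ decreases from $r(1+o(1))$ to $0$. Here we use $\CE=\dot u^2/2+G(u)$, for which
\[
\CE(t_*)=a^2/2,\qquad \CE(t_M)=V(t_M)^2/2-g(Mr)q(t_M)+o(g(r)).
\]
By~\eqref{soft}, $\dot\CE=\dot u\,(g(u)-g(u+q))=-\dot u\,g'(u)q+O(\dot u\,h(u))$, and the error has integral $O(\omega(r))$. Integrating by parts,
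\[
\CE(t_*)-\CE(t_M)=\dot u\,g'(u)q_1\big|_{t=t_M}+\int_{t_M}^{t_*}\big(g''(u)\dot u^2-g'(u)g(u)\big)q_1\dd t+O(\omega(r)).
\]
We have replaced $\ddot u=-g(u)(1+O(1/r))$ by $-g(u)$, at the cost $O(\omega(r)r^{-1}\int|\ddot u|\dd t)=O(\omega(r))$. In the remaining integral $q_1$ has a bounded primitive and, for large $r$, each of the factors $g''(u)$, $\dot u^2$, $g'(u)$, $g(u)$ is monotone in $t$. One more integration by parts bounds this integral by
\[
C\big(r^2\sup|g''(u)|+\sup|g'(u)|\,\sup g(u)\big)\le\big(C'M^{\alpha-3}+o(1)\big)g(r),
\]
with $C'$ independent of $M$. For the second term we used $\sup g(u)=o(r)$, which follows from~\eqref{gU} and softness.

Adding the contributions of the two intervals, we obtain
\begin{equation}\label{JM}
\Big|\frac{a^2-v_0^2}2-\frac{G(r)}r\,\dot q(t_0)-g(r)J_M(t_0)\Big|\le\big(C'M^{\alpha-3}+o(1)\big)g(r),
\end{equation}
where
\begin{multline*}
J_M(t)=\int_0^Ms^{\alpha-1}\big(\dot q(t+s)-\one_{s<1}\dot q(t)\big)\dd s\\
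-M^{\alpha-1}q(t+M)+(\alpha-1)M^{\alpha-2}q_1(t+M).
\end{multline*}
Now $\partial_MJ_M=(\alpha-1)(\alpha-2)M^{\alpha-3}q_1(t+M)$. So $J_M$ converges to a function $J$ as $M\to\infty$, uniformly in $t$ and locally uniformly for complex $\alpha$ with $-1<\operatorname{Re}\alpha<3$. For $0<\alpha<1$, the classical formula $\int_0^\infty s^{\alpha-1}\ex^{\ii\lambda s}\dd s=\Gamma(\alpha)\lambda^{-\alpha}\ex^{\ii\pi\alpha/2}$ shows that $J$ has symbol $\gamma_\alpha$. By analyticity this holds for all $\alpha\in[0,2]$.

Letting first $r$ and then $M$ tend to infinity, we can replace $J_M$ by $J$ in~\eqref{JM} and the right side by $o(g(r))$. It remains to divide by $(a+v_0)/2=r+O(1)$ and to use~\eqref{rho}.
\end{proof}

On a soft left side the two lemmas hold with the signs of $k_r$ and $k_r^*$ reversed.

\smallskip
\noindent\textbf{From one long excursion to the next.}
We call a side, and the excursions on it, \emph{long} if $\kappa_\pm>0$. On a long side $r^2=O(X)$, so $G=O(x)$, $g$ is bounded and $\alpha\le1$. By symmetry we may assume that the left side is long. Write $p=\Lambda p_0$. In the first statement of the proposition $p_0=\pm(\cos t+\cos2t)$, and in the second $p_0=p$ and $\Lambda=1$.

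Let $a_n$ be the heights of the consecutive long excursions of a solution, and let $\theta_n'<\theta_n$ be their initial and final times. We claim that, if $a_n=r+O(D(r))$, then
\begin{equation}\label{step}
a_{n+1}=a_n+D(r)\big(\Lambda\,m_r(\theta_n)+o(1)\big),\qquad\theta_{n+1}'=\theta_n+\sigma_r+o(1).
\end{equation}
Here $\sigma_r$ is a number and $m_r$ is a continuous periodic function with zero average. Neither depends on $\Lambda$ or on the solution, although they may depend on the side of the $n$-th excursion. Moreover, for some $c_0>0$ and all large $r$,
\begin{equation}\label{max}
\max m_r\ge4c_0 .
\end{equation}
The Fourier coefficients of $m_r$ are bounded in modulus by $\ave{|m_r|}\le2\max m_r$. So, for~\eqref{max}, it suffices to find one that stays away from zero. By~\eqref{corekick}, the changes of $V$ in the core are negligible. There are three cases.

\emph{Case 1: both sides are long.} This includes the second statement of the proposition. By~\eqref{rho}, a time shift of size $O(1/r)$ changes $k_r$ by $o(\omega(r))$. Hence Lemma~\ref{kick} gives~\eqref{step} with $\sigma_r=0$. Up to sign, the imaginary part of the symbol of $\Lambda m_r$ is
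\[
\frac{g_+(r)\operatorname{Im}\gamma_{\alpha_+}(\lambda)+g_-(r)\operatorname{Im}\gamma_{\alpha_-}(\lambda)}{g_+(r)+g_-(r)} .
\]
For each $\lambda$ this is bounded away from zero, which proves~\eqref{max} for any $p_0\not\equiv0$.

\emph{Case 2: the right side is stiff.} Then $D\asymp1$, and the left side contributes $O(1/r)$ by Lemma~\ref{kick}. Let $c_+=\lim X_+'$. System~\eqref{polar}, with $A=\dot q$ and $B=0$, gives $t(\phi)=\theta_n+c_+\phi+o(1)$ along the right excursion. Therefore~\eqref{step} holds with $\sigma_r=\pi c_+$ and
\[
D(r)\Lambda\,m_r(\theta)=\int_0^\pi\dot q(\theta+c_+\phi)\sin\phi\dd\phi .
\]
The symbol $\int_0^\pi\ex^{\ii\lambda c_+\phi}\sin\phi\dd\phi$ can only vanish if $\lambda c_+$ is an odd integer. This cannot happen for both $\lambda=1$ and $\lambda=2$.

\emph{Case 3: the right side is soft and not long.} Then $X_+=o(r^2/D)$ is moderate, so $\alpha_+>0$, and $X_+/X_-\to0$. It follows that $g_-/g_+\to0$. Indeed, otherwise $G_+=O(G_-)$, and then $X_-(r)\le X_+(Cr)=O(X_+(r))$. Consequently $G_-/G_+\to0$ and $D\sim g_+(r)/r$, and the left side contributes $o(D)$. Also $\alpha:=\alpha_+=\max\{\alpha_+,\alpha_-\}\ne1$.

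By Lemma~\ref{kick} the right excursion has height $r+O(D)$. By Lemma~\ref{flight} and Proposition~\ref{Pperiod}(a), its duration is
\[
T_+(r)+O\Big(\frac{X_+}{r^2}\Big(D+\frac r{X_+}\Big)\Big)=T_+(r)+o(1).
\]
Since $G_+(r)/(rg_+(r))\to1/\alpha$, Lemma~\ref{kick} gives~\eqref{step} with $\sigma_r=T_+(r)$ and with $\Lambda m_r$ of symbol
\[
\Gamma(\alpha)\lambda^{-\alpha}\big(\ex^{\ii\pi\alpha/2}+\ex^{-\ii\pi\alpha/2}\ex^{\ii\lambda\sigma_r}\big).
\]
This vanishes at both $\lambda=1$ and $\lambda=2$ only if $\ex^{\ii\sigma_r}=\ex^{2\ii\sigma_r}=-\ex^{\ii\pi\alpha}$, which forces $\alpha=1$. As $\ex^{\ii\sigma_r}$ ranges in a compact set, \eqref{max} follows.

\smallskip
\noindent\textbf{Nested intervals.}
Choose a finite $K>0$ smaller than $\kappa_\pm$ for each long side. We require
\begin{equation}\label{large}
c_0\Lambda K\ge6\tau .
\end{equation}
In the first statement of the proposition this holds for large $\Lambda$, and in the second it holds for large $K$. From now on $\Lambda$ and $K$ are fixed. Put $\Delta(r)=c_0\Lambda D(r)$.

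On a long side, Proposition~\ref{Pperiod}(c) gives $T_\pm'(v)\ge K/(2D(v))$ for large $v$, and $a/X_\pm(a)=o(D(a))$. By Lemma~\ref{flight} and~\eqref{large}, we obtain:
\begin{itemize}
\item[$(*)$] the durations of two excursions on the same long side, with heights $r$ and $r+\Delta(r)$, differ by at least $3\tau-o(1)$.
\end{itemize}

Take $r_0$ large, and define $\Delta_n=\Delta(r_n)$ and $r_{n+1}=r_n+2\Delta_n$. Then $r_n\to\infty$, since $D$ is continuous and positive for large $r$. The ratios $\Delta_{n+1}/\Delta_n$ are uniformly close to $1$, since $D$ is moderate and bounded. Consider the solutions that start a left excursion at time $0$, parametrized by the initial value of $V$. We construct compact intervals $I_0\supset I_1\supset\cdots$ of parameters such that $a_n$ and $\theta_n$ are continuous on $I_n$ and
\[
a_n(I_n)\subset[r_n,r_n+\Delta_n],\qquad\theta_n(I_n)\text{ is an interval of length }\tau .
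\]
Continuity comes from Section~\ref{sec:impact}. We shall use the following fact repeatedly: if the range of a continuous function on an interval contains a compact interval, then some compact subinterval is mapped exactly onto it.

As $a_0$ differs from the parameter by $O(1)$, it maps some interval onto $[r_0,r_0+\Delta_0]$. By $(*)$, this interval contains a suitable $I_0$. Suppose that $I_n$ is given. The function $m_{r_n}(\theta_n)$ takes on $I_n$ a value $\le0$ and a value $\ge4c_0$. By~\eqref{step},
\[
a_{n+1}(I_n)\supset\big[r_n+\tfrac32\Delta_n,\ r_n+\tfrac72\Delta_n\big]\supset[r_{n+1},r_{n+1}+\Delta_{n+1}].
\]
Choose $I'\subset I_n$ that is mapped by $a_{n+1}$ onto the last interval. On $I'$ the time $\theta_{n+1}'$ varies by at most $\tau+o(1)$, again by~\eqref{step}. By $(*)$, the time $\theta_{n+1}$ varies by at least $2\tau-o(1)>\tau$. So $I'$ contains a suitable $I_{n+1}$. All the errors tend to zero as $r_n\to\infty$, so one choice of $r_0$ works for every $n$.

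For a parameter in $\bigcap I_n$ we have $a_n\to\infty$, and $\theta_n\to\infty$ by Lemma~\ref{flight}. Since $V=a_n+O(1)$ on $[\theta_n,\theta_{n+1}]$, the solution is escaping. \qed

\section{Escape under weak twist: Proof of Proposition~\ref{Pweak}}\label{sec:weak}

Let $W(r)=cr+b+o(1)$. Then $c>0$, both sides are stiff, and the limits $c_\pm=\lim X_\pm'$ satisfy $c_++c_-=c$. The function $W'-c$ is eventually of one sign and has a bounded primitive. So it is integrable, and it is $o(1/s)$ by Lemma~\ref{hardy}(i). By~\eqref{period}, there is $C_0>0$ such that
\begin{equation}\label{iso}
|T(w)-\pi c|\le C_0/w\qquad\text{for large }w .
\end{equation}

We now measure the amplitude by $w=\sqrt{\dot x^2+2G(x)}$, and follow one revolution starting at $(t_0,w_0)\in\Sigma$. Throughout it $w=w_0+O(1)$. A crossing of the core changes $w$ by $O(1/w_0)$ and lasts $T_0(w_0)+O(w_0^{-2})$. The excursions are described by~\eqref{polar} with $v=w$, $A=0$ and $B=\pm p$. Since $sX_\pm''$ is bounded and tends to zero, dominated convergence gives
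\[
\int_0^\pi\big|X_\pm'(w\sin\phi)-X_\pm'(w_0\sin\phi)\big|\dd\phi=o(1/w_0).
\]
Along an excursion, the time elapsed since its start is $c_\pm\phi+o(1)$. Define $\zeta$ on $[0,\pi c]$ by
\[
\zeta(s)=c_+\sin\frac{s}{c_+}\ \text{ on }[0,\pi c_+],\qquad
\zeta(s)=-c_-\sin\frac{s-\pi c_+}{c_-}\ \text{ on }[\pi c_+,\pi c],
\]
where a piece is absent if $c_\pm=0$. Expanding $(1+\beta)^{-1}$ in~\eqref{polar} and integrating, we find that the next impact $(\bar t_0,\bar w_0)$ is given by
\begin{equation}\label{resonant}
\begin{aligned}
\bar t_0&=t_0+T(w_0)+\frac{N(t_0)+o(1)}{w_0},\qquad N(t)=\int_0^{\pi c}p(t+s)\zeta(s)\dd s,\\
\bar w_0&=w_0+\int_0^{\pi c}p(t_0+s)\zeta'(s)\dd s+o(1)=w_0-N'(t_0)+o(1).
\end{aligned}
\end{equation}

Since $\zeta$ is not constant, there is a positive multiple $\nu$ of $2/c$ with $\int_0^{\pi c}\zeta(s)\ex^{\ii\nu s}\dd s\ne0$. The forcing $p=\Lambda\cos\nu t$ has $\pi c$ as a period, and $N(t)=-\Lambda N_0\sin\nu(t-t^*)$ for some $N_0>0$ and $t^*\in\R$. Let $I=\{t:|t-t^*|\le\pi/(4\nu)\}$, and take $\Lambda>4C_0/N_0$. Then $-N'$ is positive on $I$, $N>2C_0$ near the left end of $I$, and $N<-2C_0$ near its right end.

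By~\eqref{iso} and~\eqref{resonant}, for large $w_0$ the displacement $\bar t_0-\pi c-t_0$ is $O(1/w_0)$ and points into $I$ near both ends. Hence $t_0\in I$ implies that $\bar t_0-\pi c\in I$ and that $\bar w_0-w_0$ exceeds a fixed positive constant. Every solution starting on $\Sigma$ with $t_0\in I$ and $w_0$ large is therefore escaping. \qed

\end{document}
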